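# The extended Laplace principle for Markov chains: necessary and sufficient conditions, and rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckstein extended the Laplace principle for empirical measures of a Markov chain from relative entropy to general penalties. We remove his convexity and absolute continuity hypotheses. We replace his irreducibility and Lyapunov hypotheses by conditions that, in the τ-topology, are necessary and sufficient. The τ-topology result needs no Feller property. We also show that the uniform Laplace principle is determined by linear functionals, with a convergence rate that is optimal up to a factor $\sqrt{\log n}$. As an application, the upper and lower bounds for Wasserstein-robust chains on a compact space match for every Borel kernel and every positive radius.

## 1. Introduction

### 1.1 Known results

Let $E$ be Polish and let $\mathcal P=\mathcal P(E)$ carry the weak topology $w$. Write $m(f)=\int f\,dm$. The τ-topology on $\mathcal P$ is generated by the maps $m\mapsto m(f)$ with $f$ bounded and Borel. Put $L_n=\frac1n\sum_{t<n}\delta_{x_t}$.

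Let $\pi$ be a Borel kernel on $E$ and let $\pi_0\in\mathcal P$. Let $\beta:\mathcal P^2\to(-\infty,\infty]$ be Borel and bounded below, with $\beta(m,m)=0$. Following Lacker's work [12] on the i.i.d. case, Eckstein [10] defines
$$\rho_n(h)=\sup_{P\in\mathcal P(E^n)}\Big\{P(h)-\beta(P_0,\pi_0)-\sum_{t=0}^{n-2}\int\beta\big(P_{t+1}(x_0,\dots,x_t),\pi(x_t)\big)\,dP\Big\},$$
where $P_0,P_1,\dots$ are the successive conditional laws of $P$. His rate function is
$$I_0(\nu)=\inf_{q:\,\nu q=\nu}\int\beta(q(x),\pi(x))\,\nu(dx).$$
Write $\rho^\theta(U)=\sup_m\{m(U)-\beta(m,\theta)\}$. His hypotheses are the following.

- **(B.1), (B.2)** The map $(\theta,\nu\otimes q)\mapsto\beta(\nu,\theta)+\int\beta(q(x),\pi(x))\,\nu(dx)$ is convex, respectively lower semicontinuous (lsc).
- **(B.3)** $\beta(m,\mu)=\infty$ unless $m\ll\mu$.
- **(M)** $\pi$ has an invariant probability $\mu^*$, and there are $l_0,n_0$ with $\sum_{i\ge l_0}2^{-i}\pi^i(x)\ll\sum_{j\ge n_0}2^{-j}\pi^j(y)$ for all $x,y$.
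- **(T)** Either $E$ is compact, or there is a Borel $U:E\to[0,\infty)$ with $\rho^{\pi_0}(U)<\infty$ such that $U(x)-\rho^{\pi(x)}(U)$ is bounded below and has relatively compact sublevel sets.

His main theorem [10, Theorem 1.1] compares $\frac1n\rho_n(nF\circ L_n)$ with $\sup(F-I_0)$. The asymptotic upper bound holds for bounded upper semicontinuous (usc) $F$ under (B.1), (B.2) and (T). The lower bound holds for bounded continuous $F$ under (B.1), (B.3) and (M). For general penalties this is the strongest result I know of. His main example, the Wasserstein-robust chain, violates (B.3), so his two bounds for it have different rate functions.

More is known in special cases.

- For relative entropy, lower bounds under irreducibility alone and necessary and sufficient conditions for upper bounds are known; see de Acosta [6, 7] and Liu and Wu [13]. Daures [5] treats classes of reducible chains.
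- For finite imprecise chains and linear $F$, T'Joens and De Bock [14] characterise convergence to a limit independent of the initial state.
- Convergence rates are known for i.i.d. sequences under sublinear expectations [11]. For finite communicating decision processes, Cheung [4] treats concave $F$ in a learning setting. He obtains the rate $n^{-1/2}$, up to logarithms, when $F$ is smooth.

### 1.2 Setting

We allow any Borel cost $c:E\times\mathcal P\to[-b,\infty]$, with $b\ge0$, such that $c(x,\pi(x))=0$ for some Borel kernel $\pi$.

A *process* is an adapted sequence $(X_t,M_t)_{t\ge0}$ in $E\times\mathcal P$ with $\mathbb P(X_{t+1}\in\cdot\mid\mathcal F_t)=M_t$. Write $c_t=c(X_t,M_t)$. A *start* is a function $s:\mathcal P\to[-b,\infty]$ that is not identically $\infty$. The *point start* $x$ equals $0$ at $\delta_x$ and $\infty$ elsewhere.

Throughout, $F:\mathcal P\to\mathbb R$ is bounded and each $F\circ L_n$ is Borel. Define
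$$V_n(s,F)=\sup_{\text{processes}}\Big\{\mathbb EF(L_n)-\frac1n\Big[s(\operatorname{Law}X_0)+\mathbb E\sum_{t<n}c_t\Big]\Big\}.$$
Eckstein's case is $c(x,m)=\beta(m,\pi(x))$ and $s=\beta(\cdot,\pi_0)$. There, as shown in Section 2,
$$0\le V_n(s,F)-\tfrac1n\rho_n(nF\circ L_n)\le b/n.\tag{1}$$

For $\gamma\in\mathcal P(E\times\mathcal P)$, let $\gamma^1$ be its first marginal and let $\bar\gamma=\int m\,\gamma(dx,dm)$. Put
$$\mathcal S=\{\gamma:\gamma^1=\bar\gamma\},\qquad I(\nu)=\inf\{\gamma(c):\gamma\in\mathcal S,\ \gamma^1=\nu\}.$$
The function $I$ is convex, and $I\le I_0$. If each $c(x,\cdot)$ is convex and lsc, Jensen's inequality gives $I=I_0$.

For $\sigma\in\{w,\tau\}$, the *σ-Laplace principle holds at $s$* if $I$ has σ-compact sublevel sets and $V_n(s,F)\to\sup(F-I)$ for every σ-continuous $F$.

A Borel set $A$ is *accessible* if there is $p>0$ with the following property: from every $x$, some process with all $c_t<\infty$ a.s. visits $A$ with probability greater than $p$.

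A *τ-test sequence* is a sequence of Borel sets $A_k\downarrow\emptyset$. It is a *$w$-test sequence* if the sets are closed. Write $\langle A\rangle$ for the function $\nu\mapsto\nu(A)$. Our conditions are:

- **(A)** If $I(\nu)<\infty$ and $\nu(A)>0$, then $A$ is accessible.
- **(T$_\sigma$)** For every σ-test sequence, $\ \sup_{K>0}\inf_k\limsup_nV_n(s,K\langle A_k\rangle)<\infty$.
- **(L$_w$)** $c$ is lsc on $E\times\mathcal P$.
- **(L$_\tau$)** $c(x,\cdot)$ is weakly lsc for each $x$.

### 1.3 Results

**Theorem 1.**

(a) If every Borel set of positive $\nu$-measure is accessible, then
$$\liminf_nV_n(s,F)\ge F(\nu)-I(\nu)$$
for every start $s$ and every τ-lsc $F$. Thus (A) implies $\liminf_nV_n(s,F)\ge\sup(F-I)$. Conversely, if this last bound holds for all point starts and all $F=K\langle A\rangle$, then (A) holds.

(b) Under (L$_w$) and (T$_w$) at $s$, we have $\limsup_nV_n(s,F)\le\sup(F-I)$ for every weakly usc $F$.

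(c) Let $\sigma\in\{w,\tau\}$ and assume (A) and (L$_\sigma$). The σ-Laplace principle holds at $s$ if and only if (T$_\sigma$) holds at $s$. The upper bound then holds for all σ-usc $F$.

In particular, under (L$_\tau$) alone, *the τ-Laplace principle holds at every point start if and only if (A) holds and (T$_\tau$) holds at every point start.*

**Proposition 2.** In Eckstein's setting:

- (B.2) implies (L$_w$), and (B.1) with (B.2) implies $I=I_0$;
- (T) implies (T$_w$);
- (M) with (B.3) implies (A).

Hence Theorem 1 contains both halves of Eckstein's theorem, and neither half needs (B.1).

The next theorem needs no semicontinuity, convexity, tightness or accessibility. For bounded Borel $g$, let
$$W_t(x,g)=\sup\mathbb E\sum_{i<t}\big(g(X_i)-c_i\big),$$
with the supremum over processes started at $x$. Write $\operatorname{osc}=\sup-\inf$.

**Theorem 3.** Let $f:E\to\mathbb R^d$ be Borel with $|f|\le a$, let $\varphi$ be 1-Lipschitz, and let $F(\nu)=\varphi(\nu(f))$. Suppose that $\operatorname{osc}W_n(\cdot,\lambda\cdot f)=o(n)$ for every $\lambda\in\mathbb R^d$. Then $\Lambda(\lambda)=\lim_nW_n(x,\lambda\cdot f)/n$ exists and does not depend on $x$. Let $\Lambda^*$ be its convex conjugate, and put
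$$\omega_B=\sup_{t\le B,\ |\lambda|\le2}\operatorname{osc}W_t(\cdot,\lambda\cdot f).$$
For all $x$ and all integers $1\le B\le n$,
$$-C_d\Big(\frac{\omega_B}B+\frac{aB}n\Big)\le V_n(x,F)-\sup(\varphi-\Lambda^*)\le\frac{2\omega_B}B+\frac{2a}n+\omega_B\sqrt{\frac{8d\log(3n)}n},$$
where $C_d$ depends only on $d$. In particular $V_n(\cdot,F)$ converges uniformly. If $\sup_B\omega_B<\infty$, the error lies between $-Cn^{-1/2}$ and $C\sqrt{\log(3n)/n}$.

**Corollary 4.** For compact $E$, the following are equivalent.

1. There is a function $J$ such that $V_n(x,F)\to\sup(F-J)$ uniformly in $x$, for every $F\in C(\mathcal P)$.
2. $\operatorname{osc}W_n(\cdot,g)=o(n)$ for every $g\in C(E)$.

If these hold and $c$ is lsc, one can take $J=I$.

Now let $E$ be a compact metric space. Let $\mathcal U(\mu)$ be the closed 1-Wasserstein ball of radius $r$ about $\mu$. Let $\mathcal M_n$ consist of the laws $P$ on $E^n$ with $P_0\in\mathcal U(\pi_0)$ and $P_{t+1}(x_0,\dots,x_t)\in\mathcal U(\pi(x_t))$ a.s. Let $R$ denote relative entropy.

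**Theorem 5.** Let $r>0$, let $\pi$ be any Borel kernel, and let $F\in C(\mathcal P)$.

(a) Let $I_0$ be the rate function of $\beta(m,\mu)=\min_{\hat\mu\in\mathcal U(\mu)}R(m,\hat\mu)$. Then
$$\frac1n\log\sup_{P\in\mathcal M_n}\mathbb E_Pe^{nF(L_n)}\to\sup(F-I_0).$$
The set functions $\sup_{P\in\mathcal M_n}P(L_n\in\cdot)$ satisfy the full large deviation principle. The rate function is the lsc envelope of $I_0$, which is $I_0$ itself if $\pi$ is Feller.

(b) $\sup_{P\in\mathcal M_n}\mathbb E_PF(L_n)$ converges to the supremum of $F(\nu)$ over all $\nu$ that are invariant for some kernel $q$ with $q(x)\in\mathcal U(\pi(x))$ for all $x$.

(c) Both limits also hold for $F(\nu)=\varphi(\nu(f))$, with $f:E\to\mathbb R^d$ Borel, $|f|\le a$ and $\varphi$ 1-Lipschitz. The errors lie between $-Cn^{-1/2}$ and $C\sqrt{\log(3n)/n}$, where $C$ depends only on $d$, $a$ and $r/\operatorname{diam}E$. In (b), errors of order $n^{-1/2}$ occur with either sign.

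This closes the gap in [10, Theorems 1.3 and 1.4], and it removes both (M) and the Feller property from those theorems. The gap can be large. If $\pi(x)\equiv\delta_{x_0}$, the rate function in the lower bound of [10] is finite only at $\delta_{x_0}$, whereas $I_0$ vanishes on all of $\mathcal U(\delta_{x_0})$.

### 1.4 Examples, scope and credit

**A natural penalty violating (B.1).** Lacker [12] uses $\beta(m,\mu)=\|dm/d\mu\|_{L^p(\mu)}-1$, with $1<p<\infty$, for polynomial deviations. This penalty is jointly lsc, is convex in $m$, and satisfies (B.3).

Taking $q=\pi$ shows that (B.1) forces $\beta$ to be jointly convex. For distinct points $x,y,z$, on the segment from $(\delta_z,\delta_z)$ to $(\delta_x,\frac12\delta_x+\frac12\delta_y)$, this $\beta$ equals $(1-u+2^{p-1}u)^{1/p}-1$. That is strictly concave in $u$, so (B.1) fails. Theorem 1 nevertheless gives the Laplace principle with rate $I_0$ for every Feller chain satisfying (M) and (T).

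**Without convexity, $I$ must replace $I_0$.** Take $E=\{0,1\}$, with $c(x,m)=0$ if $m\{1\}\in\{\frac13,\frac23\}$ and $c=\infty$ otherwise. Theorem 1 applies, and $I$ vanishes on a whole segment. But $I_0$ is finite at only finitely many points.

**Scope.** I claim no novelty for Theorem 1 when the penalty is relative entropy. Condition (A) is not necessary in the weak topology: it fails for an uncontrolled irrational rotation, which Corollary 4 covers. I do not know whether the logarithm in Theorem 3 is needed.

**Credit.** Condition (T$_\sigma$) is modelled on de Acosta's criteria. The upper bound in Theorem 1 follows the weak convergence method of [9, 10], with a Scorza-Dragoni type argument for the τ-topology. The principle that linear functionals determine the attainable averages goes back to Blackwell [2], and it appears in the theory of limit occupational measure sets [3].

## 2. Preliminaries

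The laws of processes form a closed convex subset of $\mathcal P((E\times\mathcal P)^{\mathbb N})$. Indeed, they are characterised by $\mathbb E[G\,(h(X_{t+1})-M_t(h))]=0$ for $h\in C_b(E)$ and bounded continuous functions $G$ of the history up to time $t$. Given $\mathcal F_t$, the future of a process is a.s. a process started at $X_t$.

We use two standard selection facts [1, Propositions 7.47, 7.49, 7.50].

- A Borel subset of a product of Polish spaces with nonempty sections has a universally measurable selection.
- A partial supremum or infimum of a Borel function is universally measurable, and it has universally measurable ε-optimisers.

Suppose $x\mapsto Q_x$ is a universally measurable family of laws of processes, with $Q_x$ started at $x$. At a stopping time $T$ of any process we may *switch* to $Q$: on $\{T<\infty\}$, discard $M_T$ and continue according to $Q_{X_T}$. The result is again a process. To construct it, replace $Q$ by a Borel version off a null set for the law of $X_T$.

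Switching and conditioning give
$$W_{t+1}(x,g)\ge g(x)-c(x,m)+m\big(W_t(\cdot,g)\big)\quad\text{for all }m.\tag{2}$$
They also show that $\sup_xW_t(x,g)$ is subadditive in $t$ and that $\inf_xW_t(x,g)$ is superadditive. If $\operatorname{osc}W_n(\cdot,g)=o(n)$, Fekete's lemma shows that $W_n(\cdot,g)/n$ converges uniformly to a constant $\Lambda[g]$, and
$$\inf_xW_t(x,g)\le t\Lambda[g]\le\sup_xW_t(x,g).\tag{3}$$

**Proof of (1).** A law $P\in\mathcal P(E^n)$ defines a process by $M_t=P_{t+1}(X_0,\dots,X_t)$ for $t\le n-2$ and $M_t=\pi(X_t)$ afterwards. This gives the first inequality.

Conversely, the law of a process is determined by $\operatorname{Law}X_0$ and the conditional laws of $M_t$ given $(X_0,M_0,\dots,X_t)$. We can therefore realise it with $M_t$ a Borel function of $X_0,\dots,X_t$ and of a sequence of uniform variables drawn in advance, independently of $X_0$. Conditioning on that sequence gives a law on $E^n$ with the same first marginal and with conditional laws $M_t$. Average over the sequence and use $c_{n-1}\ge-b$. ∎

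**Lemma 6.** If $A$ is accessible, there is a universally measurable family $(Q^A_x)$ of processes that a.s. have finite costs and visit $A$.

*Proof.* For each $x$, select a process with a.s. finite costs and an integer $N_x$ such that $A$ is visited before time $N_x$ with probability greater than $p$. Run it for $N_x$ steps, restart from the current state, and repeat. The first $k$ attempts all fail with probability at most $(1-p)^k$. ∎

## 3. Proof of Theorem 1(a)

We may assume $I(\nu)<\infty$. Fix $\gamma\in\mathcal S$ with $\gamma^1=\nu$ and $\gamma(c)<\infty$, and fix $\varepsilon>0$. Since $F$ is τ-lsc, there are $\delta>0$ and a Borel $f:E\to\mathbb R^d$ with $|f|\le1$ such that
$$|\mu(f)-\nu(f)|\le\delta\ \Longrightarrow\ F(\mu)\ge F(\nu)-\varepsilon.$$
Fix $0<\eta<\min(1,\delta)/5$. Put $\zeta_t=(f(X_t),c_t+b)$ and $z=(\nu(f),\gamma(c)+b)$.

**Step 1: splitting the stationary process.** Write $\gamma=\nu(dx)\kappa(x,dm)$. The *κ-process* draws $M_t$ from $\kappa(X_t,\cdot)$. Denote its laws by $P_x$. Since $\gamma\in\mathcal S$, it is stationary under $P_\nu$.

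For each γ-integrable $\psi$ there is a Borel function $\hat\psi$ with $\nu(\hat\psi)=\gamma(\psi)$ such that, $P_\nu$-a.s.,
$$\lim_n\frac1n\sum_{t<n}\psi(X_t,M_t)=\hat\psi(X_0)=\hat\psi(X_1)=\cdots.\tag{4}$$
To see this, let $Z$ be the limit in Birkhoff's theorem and put $\hat\psi(x)=E_xZ$. By shift invariance and the Markov property, $\hat\psi(X_t)=E_\nu[Z\mid X_0,M_0,\dots,X_t]$, which tends to $Z$ in $L^1$. By stationarity, $E_\nu|\hat\psi(X_t)-Z|$ does not depend on $t$. It is therefore zero.

Let $g=\hat\psi$ for $\psi=(f,c+b)$. Its mean $z$ lies in the closed convex hull of the support of $\nu\circ g^{-1}$. Choose points $z_1,\dots,z_\ell$ in that support, and weights $p_j>0$ summing to one, with $|\sum_jp_jz_j-z|<\eta$. The sets $S_j=\{|g-z_j|<\eta\}$ have positive $\nu$-measure.

**Step 2: entrance and exit sets.** We construct Borel sets $A_j,G_j\subset S_j$ of positive $\nu$-measure by backward induction, starting from $A_{\ell+1}=E$.

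Suppose $A_{j+1}$ is given. It is accessible by hypothesis. Call a run of $Q^{A_{j+1}}$ *$N$-good* if it reaches $A_{j+1}$ within $N$ steps and the sum of $c_t+b$ before arrival is at most $N$. From each $x$, the probability of this tends to one as $N\to\infty$. Hence there are $N_j$ and a Borel $G_j\subset S_j$ with $\nu(G_j)>0$ such that, from every $x\in G_j$, the run is $N_j$-good with probability at least $1-\eta/\ell$.

Let $h=\hat\psi$ for $\psi(x,m)=1_{G_j}(x)$. Then $\nu(h)>0$. Since $g(X_t)=g(X_0)$ a.s., $h$ vanishes $\nu$-a.e. outside $S_j$. So there is a Borel $A_j'\subset S_j\cap\{h>0\}$ of positive measure with the following property. For every $x\in A'_j$, $P_x$-a.s., the averages of $\zeta_t$ tend to $g(x)$ and the frequency of visits to $G_j$ tends to $h(x)$.

Let $T_{j,n}$ be the first $t\ge p_jn$ with $X_t\in G_j$. Because the visit frequency has a positive limit, $T_{j,n}/n\to p_j$ $P_x$-a.s. for $x\in A_j'$. Hence, for such $x$, the event
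$$|T_{j,n}-p_jn|\le\eta p_jn,\qquad\Big|\sum_{t<T_{j,n}}\zeta_t-np_jz_j\Big|\le\eta p_jn\tag{5}$$
has $P_x$-probability tending to one. Let $A_j$ be the set of $x\in A'_j$ at which this probability is at least $1-\eta/\ell$ for all $n\ge n_j$. For $n_j$ large, $\nu(A_j)>0$.

None of these sets depends on $n$.

**Step 3: concatenation.** Choose $m_0$ with $s(m_0)<\infty$. Start with law $m_0$ and run $Q^{A_1}$ until $A_1$ is reached. For a suitable $N_0$, this run is $N_0$-good with probability at least $1-\eta$. Then, for $j=1,\dots,\ell$:

1. run the κ-process for $T_{j,n}$ steps, with the clock restarted, which ends in $G_j$;
2. run $Q^{A_{j+1}}$ until $A_{j+1}$ is reached.

Let $T_*$ be the time at which this ends. From then on use $M_t=\pi(X_t)$.

Let $\mathcal G$ be the event that all transfers are good and all κ-stages satisfy (5). For large $n$, $\mathbb P(\mathcal G)\ge1-3\eta$. On $\mathcal G$ the transfers have bounded length and cost, so for large $n$,
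$$|T_*-n|\le2\eta n,\qquad\Big|\sum_{t<T_*}\zeta_t-nz\Big|\le3\eta n.$$
Now $c_t+b\ge0$ always, and $c_t=0$ for $t\ge T_*$. It follows that on $\mathcal G$,
$$|L_n(f)-\nu(f)|\le5\eta,\qquad\sum_{t<n}(c_t+b)\le n\alpha,\qquad\text{where }\alpha=\gamma(c)+b+(3+2b)\eta.$$

**Step 4: controlling the cost off $\mathcal G$.** At the first $t$ with $\sum_{i\le t}(c_i+b)>n\alpha$, discard $M_t$ and use $\pi$ forever. On $\mathcal G$ this does not change the first $n$ steps. The modified process has $\sum_{t<n}c_t\le n(\alpha-b)$ on $\mathcal G$, and $\sum_{t<n}c_t\le n\alpha$ everywhere. Hence
$$\liminf_nV_n(s,F)\ge F(\nu)-\varepsilon-6\eta\|F\|_\infty-\gamma(c)-(3+5b)\eta.$$
Let $\eta\to0$, then $\varepsilon\to0$, and optimise over $\gamma$. This proves the lower bound.

**The converse.** Suppose $I(\nu)<\infty$ and $\nu(A)>0$. Choose $K>0$ with $K\nu(A)-I(\nu)>b+K\nu(A)/2$. For each $x$, the lower bound for $K\langle A\rangle$ provides an $n$ and a process from $x$ with $\mathbb E\sum_{t<n}c_t<\infty$ and $\mathbb EL_n(A)>\nu(A)/2$. Use $\pi$ from time $n$ on. This shows that $A$ is accessible with $p=\nu(A)/2$. ∎

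## 4. Proof of Theorem 1(b) and (c)

**Lemma 7.** Assume (L$_\sigma$). Let $\Gamma_n$ be random elements of $\mathcal P(E\times\mathcal P)$ and put $\nu_n=\mathbb E\Gamma_n^1$. Suppose that:

1. $\|\nu_n-\mathbb E\bar\Gamma_n\|_{TV}\to0$;
2. $\mathbb E|\Gamma^1_n(h)-\bar\Gamma_n(h)|\to0$ for every $h\in C_b(E)$;
3. $\sup_n\nu_n(A_k)\to0$ for every σ-test sequence.

Then every subsequence has a further subsequence along which $\Gamma_n\to\Gamma$ in law, where $\Gamma\in\mathcal S$ a.s. and $\liminf\mathbb E\Gamma_n(c)\ge\mathbb E\Gamma(c)$. If $\sigma=\tau$, then also $\Gamma^1_n(f)\to\Gamma^1(f)$ in law for every bounded Borel $f:E\to\mathbb R^d$.

*Proof.* Fix a complete metric and a dense sequence in $E$. For each $\delta>0$, apply hypothesis 3 to the complements of the unions of the first $k$ open δ-balls. This shows that $(\nu_n)$ is tight. By hypothesis 1, so is $(\mathbb E\bar\Gamma_n)$.

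By Markov's inequality, a family of laws of random probability measures is tight if their means are tight. Apply this first to the second marginals of $\mathbb E\Gamma_n$, whose means are $\mathbb E\bar\Gamma_n$. It follows that $(\mathbb E\Gamma_n)$ is tight. Applying it again, the laws of the $\Gamma_n$ are tight.

Let $\Gamma$ be a subsequential limit. The map $\gamma\mapsto\gamma^1(h)-\bar\gamma(h)$ is bounded and continuous. Hypothesis 2, used for a countable determining family of functions $h$, gives $\Gamma\in\mathcal S$ a.s.

If $\sigma=w$, the map $\gamma\mapsto\gamma(c)$ is lsc and bounded below, and the proof is complete.

Let $\sigma=\tau$. The $\nu_n$ are uniformly absolutely continuous with respect to $\mu=\sum_n2^{-n}\nu_n$. Otherwise there are sets $B_i$ with $\mu(B_i)\le2^{-i}$ and $\sup_n\nu_n(B_i)\ge\varepsilon>0$. The sets $A_k=\bigcup_{i\ge k}B_i\setminus\limsup_iB_i$ would then contradict hypothesis 3.

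With a metric $d_{\mathcal P}$ for the weak topology, put
$$c^j(x,m)=\inf_{m'}\{\min(c(x,m'),j)+j\,d_{\mathcal P}(m,m')\}.$$
This function is bounded, universally measurable and $j$-Lipschitz in $m$. By (L$_\tau$), $c^j\uparrow c$.

Fix $j$, $f$ and $\varepsilon>0$. Apply Lusin's theorem to $f$ and to $c^j(\cdot,m)$ for a countable dense set of $m$. It gives a compact $C$ with $\sup_n\nu_n(C^c)\le\varepsilon$ such that $f|_C$ and $c^j|_{C\times\mathcal P}$ are continuous. Since $C^c$ is open, also $\mathbb E\Gamma^1(C^c)\le\varepsilon$. By Tietze's theorem, these restrictions have continuous extensions with the same bounds.

Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\Gamma_n^1(f)\to\Gamma^1(f)$ in law and $\mathbb E\Gamma_n(c^j)\to\mathbb E\Gamma(c^j)$. Finally let $j\to\infty$, using $c\ge c^j$ and monotone convergence. ∎

**The upper bound.** Assume (L$_\sigma$) and (T$_\sigma$). For each $n$ choose a process that is $1/n$-optimal for $V_n(s,F)$. Since $V_n(s,F)\ge-\|F\|_\infty-|s(m_0)|$, there is a constant $C$ such that these processes satisfy
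$$\frac1n\Big[s(\operatorname{Law}X_0)+\mathbb E\sum_{t<n}c_t\Big]\le C.$$

Let $\Gamma_n=\frac1n\sum_{t<n}\delta_{(X_t,M_t)}$. Hypothesis 1 of Lemma 7 holds because $\mathbb E\bar\Gamma_n=\frac1n\sum_{t=1}^n\operatorname{Law}X_t$. Hypothesis 2 holds because
$$\Gamma_n^1(h)-\bar\Gamma_n(h)=\frac{h(X_0)-h(X_n)}n+\frac1n\sum_{t<n}\big(h(X_{t+1})-M_t(h)\big),$$
and the sum is a martingale with bounded increments.

For hypothesis 3, note that $K\nu_n(A)\le V_n(s,K\langle A\rangle)+C$. Letting $K\to\infty$ in (T$_\sigma$) gives $\lim_k\limsup_n\nu_n(A_k)=0$. Since $\nu_n(A_k)\downarrow0$ for each $n$, hypothesis 3 follows.

Now $V_n(s,F)\le\mathbb E[F(\Gamma^1_n)-\Gamma_n(c)]+(b+1)/n$. Apply Lemma 7 along a subsequence realising the upper limit. We obtain
$$\limsup_nV_n(s,F)\le\mathbb E[F(\Gamma^1)-\Gamma(c)]\le\sup(F-I)\tag{6}$$
in two cases:

- $\sigma=w$ and $F$ is weakly usc. This proves (b).
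- $\sigma=\tau$ and $F$ is a *cylinder function* $\varphi(\nu(f))$, with $\varphi$ continuous and $f:E\to\mathbb R^d$ bounded and Borel.

**Compact sublevel sets.** Assume also (A), and let $\mathcal K_\alpha=\{I\le\alpha\}$. By (a),
$$K\sup_{\nu\in\mathcal K_\alpha}\nu(A_k)\le\alpha+\limsup_nV_n(s,K\langle A_k\rangle).$$
So $\sup_{\nu\in\mathcal K_\alpha}\nu(A_k)\to0$ for every σ-test sequence.

Given $\nu_n\in\mathcal K_\alpha$, choose $\gamma_n\in\mathcal S$ with $\gamma_n^1=\nu_n$ and $\gamma_n(c)\le\alpha+1/n$. Lemma 7 with $\Gamma_n=\gamma_n$ shows that a subsequence of $(\nu_n)$ σ-converges to a point of $\mathcal K_\alpha$. For $\sigma=w$ this is compactness.

For $\sigma=\tau$, the family $\mathcal K_\alpha$ is uniformly countably additive, so it is dominated by one probability measure $\mu$ [8, IV.9.1–2]. On this family τ is the weak topology of $L^1(\mu)$. The Eberlein–Šmulian theorem gives compactness.

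**General τ-usc $F$.** Fix $\alpha,\varepsilon>0$. We now know that $I$ is τ-lsc. So each $\nu\in\mathcal K_\alpha$ has a τ-neighbourhood on which $F\le F(\nu)+\varepsilon$ and $I\ge I(\nu)-\varepsilon$. Choose a cylinder function $\chi_\nu$ with values in $[0,1]$ that equals one near $\nu$ and vanishes outside this neighbourhood. Then
$$G_\nu=\varepsilon+\chi_\nu F(\nu)+(1-\chi_\nu)\|F\|_\infty\ge F.$$
Finitely many of the sets $\{\chi_\nu=1\}$ cover $\mathcal K_\alpha$. Let $G$ be the minimum of the corresponding $G_\nu$ and of $\|F\|_\infty+\varepsilon$. Then $G\ge F$ is a cylinder function, and
$$\sup(G-I)\le\max\{\sup(F-I)+2\varepsilon,\ \|F\|_\infty+\varepsilon-\alpha\}.$$
Apply (6) to $G$, then let $\alpha\to\infty$ and $\varepsilon\to0$. Together with (a), this proves sufficiency in (c).

**Necessity of (T$_\sigma$).** Let $(A_k)$ be a σ-test sequence. Put $f_k=1_{A_k}$ if $\sigma=\tau$, and $f_k=(1-k\operatorname{dist}(\cdot,A_k))_+$ if $\sigma=w$. The σ-continuous functions $F_k(\nu)=K\nu(f_k)$ satisfy $K\langle A_k\rangle\le F_k\le K$ and decrease to zero. By Dini's theorem they converge uniformly on $\{I\le K\}$. Thus
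$$\inf_k\limsup_nV_n(s,K\langle A_k\rangle)\le\lim_k\sup(F_k-I)\le b.\qquad∎$$

## 5. Proof of Proposition 2

Evaluating the map in (B.1) and (B.2) at $(\delta_x,\delta_x\otimes m)$ gives $c(x,m)$. So (B.2) makes $c$ lsc, and (B.1) makes $c(x,\cdot)$ convex. This proves the first claim.

**(T) implies (T$_w$).** A $w$-test sequence is eventually disjoint from any given compact set. This settles the case of compact $E$.

Otherwise let $u(x)=U(x)-\rho^{\pi(x)}(U)\ge-b'$. For each $K>0$ there is a compact $C$ with $u\ge K1_{C^c}-b'$. For any process with finite total cost up to time $n$,
$$M_t(U)+K1_{C^c}(X_t)\le U(X_t)+c_t+b'\quad(t<n),\qquad\mathbb EU(X_0)\le\rho^{\pi_0}(U)+s(\operatorname{Law}X_0).$$
By induction, $\mathbb EU(X_t)<\infty$ for $t\le n$. Take expectations, sum over $t$, and use $U\ge0$. This gives $V_n(s,K\langle C^c\rangle)\le b'+\rho^{\pi_0}(U)/n$, which implies (T$_w$).

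**(M) and (B.3) imply (A).** If $\mu^*(N)=0$, then for $\mu^*$-a.e. $y$ we have $\pi^j(y,N)=0$ for all $j$. So (M) gives $\pi^{l_0}(x)\ll\mu^*$ for every $x$.

Let $\gamma\in\mathcal S$ have $\gamma(c)<\infty$ and $\gamma^1=\nu$, and let $\nu(A)>0$. By (B.3), $m\ll\pi(x)$ for γ-a.e. $(x,m)$. Hence $\nu=\bar\gamma\ll\nu\pi$, and by iteration $\nu\ll\nu\pi^{l_0}$. So $\pi^{l_0}(x,A)>0$ for some $x$. By (M), the π-chain visits $A$ with positive probability from every state.

Let $v(y)$ be the probability that the π-chain from $y$ never visits $A$. Then $v\le\pi v$, and equality holds $\mu^*$-a.e. by invariance. For the stationary chain it follows that
$$\mathbb E\big(v(X_t)-v(X_0)\big)^2=2\mu^*(v^2)-2\mu^*(v\,\pi^tv)=0.$$
Since $v=0$ on $A$, and $A$ is visited with positive probability from every state, $v=0$ $\mu^*$-a.e. Then $v\le\pi^{l_0}v=0$ everywhere. The π-chain has zero cost, so $A$ is accessible. ∎

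## 6. Proof of Theorem 3

By Section 2, $\Lambda(\lambda)=\Lambda[\lambda\cdot f]$ exists. It is convex and $a$-Lipschitz, because each $W_t(x,\lambda\cdot f)/t$ is. This uniform Lipschitz bound and compactness of the ball $|\lambda|\le2$ also give $\omega_B=o(B)$.

The last two assertions of the theorem therefore follow from the displayed bounds. For uniform convergence, let $n\to\infty$ and then $B\to\infty$. For the rates, take $B=\lceil\sqrt n\rceil$.

We may assume $a>0$. Fix $B$ and any $D>\omega_B$. It suffices to prove the bounds with $D$ in place of $\omega_B$. By (3),
$$|W_t(x,\lambda\cdot f)-t\Lambda(\lambda)|\le\omega_B<D\qquad(t\le B,\ |\lambda|\le2).\tag{7}$$

### 6.1 Upper bound

For $w\in\mathbb R^d$, the Lipschitz property and Fenchel duality give
$$\varphi(w)-\sup(\varphi-\Lambda^*)\le\inf_z\{\Lambda^*(z)+|w-z|\}=\max_{|\lambda|\le1}\{\lambda\cdot w-\Lambda(\lambda)\}.$$
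So it suffices to bound $\frac1n\mathbb E\max_{|\lambda|\le1}G(\lambda)$ for each process of finite expected cost, where
$$G(\lambda)=\sum_{t<n}\big(\lambda\cdot f(X_t)-c_t-\Lambda(\lambda)\big).$$

Fix $\lambda$ and abbreviate $W_j=W_j(\cdot,\lambda\cdot f)$. Split time into $\lceil n/B\rceil$ blocks of length at most $B$. If $j$ steps of the current block remain at time $t$, then (2) gives
$$\lambda\cdot f(X_t)-c_t\le W_j(X_t)-W_{j-1}(X_{t+1})+\big[W_{j-1}(X_{t+1})-M_t(W_{j-1})\big].$$
Summing and using (7), we get $G(\lambda)\le D\lceil n/B\rceil+N^\lambda_n$, where $N^\lambda$ is a centred martingale with increments bounded by $2D$. By the Azuma–Hoeffding bound, $\mathbb Ee^{\theta N_n^\lambda}\le e^{2\theta^2D^2n}$ for all $\theta$.

The function $G$ is $2an$-Lipschitz, and the unit ball has a $1/n$-net with at most $(3n)^d$ points. The maximal inequality for sub-Gaussian variables therefore gives
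$$\mathbb E\max_{|\lambda|\le1}G(\lambda)\le D\lceil n/B\rceil+2a+D\sqrt{8nd\log(3n)}.$$
This is the upper bound.

### 6.2 Lower bound

We steer the sum of the $f(X_t)$ block by block. The key estimate, in Step 3, says that a block can have large variance only in directions where its mean can be shifted cheaply.

**Step 1: tilting.** The function $\Lambda^*$ is proper and lsc, with domain contained in $\{|z|\le a\}$. Let $z$ maximise $\varphi-\Lambda^*$. Then $z$ minimises $\Lambda^*+|\cdot-z|$, so there is $\lambda_0\in\partial\Lambda^*(z)$ with $|\lambda_0|\le1$. Put
$$\xi_t=f(X_t)-z,\qquad\tilde c_t=c_t-\lambda_0\cdot f(X_t)+\Lambda(\lambda_0),\qquad\Lambda_0(\lambda)=\Lambda(\lambda_0+\lambda)-\Lambda(\lambda_0)-\lambda\cdot z.$$
Then $|\xi_t|\le2a$. Since $z\in\partial\Lambda(\lambda_0)$, we have $0\le\Lambda_0(\lambda)\le2a|\lambda|$. By (7), from every initial state,
$$\Big|\sup\mathbb E\sum_{i<t}(\lambda\cdot\xi_i-\tilde c_i)-t\Lambda_0(\lambda)\Big|\le\omega_B<D\qquad(t\le B,\ |\lambda|\le1).\tag{8}$$
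Also $c_t=\tilde c_t+\lambda_0\cdot\xi_t+\Lambda^*(z)$. With $S_n=\sum_{t<n}\xi_t$, this gives
$$F(L_n)-\frac1n\sum_{t<n}c_t\ge\varphi(z)-\Lambda^*(z)-\frac1n\Big(2|S_n|+\sum_{t<n}\tilde c_t\Big).\tag{9}$$

**Step 2: cheap displacements.** Define
$$H(w)=\max_{|\lambda|\le1}\{\lambda\cdot w-B\Lambda_0(\lambda)\},\qquad Z=\{w:H(w)\le D,\ H(-w)\le D\}.$$
The function $H$ is convex, nonnegative and 1-Lipschitz, with $H(0)=0$ and $H(w)\ge|w|-2aB$. So $Z$ is a symmetric convex body lying between the balls of radii $D$ and $2aB+D$. (In convex geometry, $Z$ is called a Macbeath region of $\{H\le D\}$.) Let $h_Z(e)=\max_{w\in Z}e\cdot w$.

For a process of finite expected cost over $B$ steps, write
$$\Delta=\sum_{t<B}\xi_t,\qquad\bar\Delta=\mathbb E\Delta,\qquad k=\mathbb E\sum_{t<B}\tilde c_t.$$
The pairs $(\bar\Delta,k)$ attainable from a given $x$ form a convex set. The minimax theorem and (8) give
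$$\inf\{k+|\bar\Delta-w|\}=\max_{|\lambda|\le1}\big\{\lambda\cdot w-\sup(\lambda\cdot\bar\Delta-k)\big\}\le H(w)+D.$$
Also $k\ge-D$, by (8) with $\lambda=0$. So for every $x$ and every $w\in Z$ there is a process from $x$ with
$$k\le3D,\qquad|\bar\Delta-w|\le4D.\tag{10}$$

**Step 3: the variance estimate.** *Every process satisfying (10) for some $w\in Z$ satisfies*
$$\mathbb E(e\cdot\Delta)^2\le96\,aB\,h_Z(e)\quad\text{for all unit vectors }e.\tag{11}$$

Fix $t<B$ and $A\in\mathcal F_t$. Put
$$v=\mathbb E\Big[1_A\sum_{i=t}^{B-1}\xi_i\Big],\qquad k_A=\mathbb E\Big[1_A\sum_{i=t}^{B-1}\tilde c_i\Big].$$
Condition on $\mathcal F_t$ and use (8) with $\Lambda_0\ge0$. This gives $\lambda\cdot v-k_A\le B\Lambda_0(\lambda)+D$ for $|\lambda|\le1$. Thus
$$H(v)\le k_A+D.$$

Next fix $|\lambda|\le1$. On $A$, switch at time $t$ to a process whose remaining expected sum of $\lambda\cdot\xi_i-\tilde c_i$ is at least $-D$. Such a process exists by (8). Applying (8) to the modified process gives
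$$\lambda\cdot(\bar\Delta-v)-(k-k_A)-D\le B\Lambda_0(\lambda)+D.$$
Thus $H(\bar\Delta-v)\le k-k_A+2D$.

Adding the two bounds gives $H(v)+H(\bar\Delta-v)\le6D$, so each term is at most $6D$. Moreover $H(-\bar\Delta)\le H(-w)+4D\le5D$. By convexity,
$$H(-v/2)\le\tfrac12\big(H(\bar\Delta-v)+H(-\bar\Delta)\big)\le6D.$$
Since $H$ is convex with $H(0)=0$, we conclude that $v/12\in Z$.

Let $u_t=\mathbb E[\sum_{i=t}^{B-1}e\cdot\xi_i\mid\mathcal F_t]$. Taking $A=\{u_t>0\}$ and then $A=\{u_t<0\}$ gives $\mathbb E|u_t|\le24h_Z(e)$. Therefore
$$\mathbb E(e\cdot\Delta)^2\le2\sum_{t<B}\mathbb E[(e\cdot\xi_t)u_t]\le2B\cdot2a\cdot24\,h_Z(e),$$
which is (11).

**Step 4: steering.** By John's theorem there is a centred ellipsoid $\mathcal E$ with $\mathcal E\subset Z\subset\sqrt d\,\mathcal E$. Let $e_1,\dots,e_d$ be its orthonormal axes, with semi-axis lengths $\sqrt d\,r_i$. Then all the points $\sum_i\pm r_ie_i$ lie in $Z$, and $h_Z(e_i)\le d\,r_i$. Put $K=96\,adB+D$, so that $r_i\le K$.

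Run $N=\lfloor n/B\rfloor$ blocks of length $B$, starting with $Y_0=0$. In block $j$, use a measurably selected process that satisfies (10) for
$$w_j=-\sum_i\operatorname{sgn}(e_i\cdot Y_j)\,r_ie_i\qquad(\operatorname{sgn}0=1).$$
Let $\Delta_j$ be the block sum and $\bar\Delta_j$ its conditional mean given the past. Set
$$Y_{j+1}=Y_j+w_j+\Delta_j-\bar\Delta_j.$$

Fix $i$, and write $y_j=e_i\cdot Y_j$ and $\eta_j=e_i\cdot(\Delta_j-\bar\Delta_j)$. Given the past, $\eta_j$ is centred and $|\eta_j|\le4aB\le K$. By (11), its conditional variance is at most $Kr_i$.

Let $\theta=1/(2K)$ and $u=\theta r_i\le\frac12$. The inequality $e^v\le1+v+v^2$ for $|v|\le1$ gives $\mathbb E[e^{\pm\theta\eta_j}\mid\text{past}]\le e^{u/2}$. Hence
$$\mathbb E[\cosh\theta y_{j+1}\mid\text{past}]\le e^{u/2}\cosh(\theta|y_j|-u)\le e^{-u/2}\cosh\theta y_j+e^{u/2}\sinh u.$$
Here we used the identity $\cosh(v-u)=e^{-u}\cosh v+e^{-v}\sinh u$. Since
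$$\frac{e^{u/2}\sinh u}{1-e^{-u/2}}\le2e^{3u/2}<5,$$
induction gives $\mathbb E\cosh\theta y_j\le5$. Thus $\mathbb Ey_N^2\le32K^2$, and so $\mathbb E|Y_N|\le6K\sqrt d$.

For the remaining $n-NB<B$ steps, use a process with expected tilted cost at most $D$. It exists by (8). Since $\sum_{j<N}\Delta_j=Y_N+\sum_{j<N}(\bar\Delta_j-w_j)$, we obtain
$$\mathbb E|S_n|\le6K\sqrt d+4DN+2aB,\qquad\mathbb E\sum_{t<n}\tilde c_t\le3DN+D.$$
Substituting these into (9) proves the lower bound. ∎

## 7. Proofs of Corollary 4 and Theorem 5

We use two observations.

First, suppose $J:\mathcal P\to(-\infty,\infty]$ is convex and $\Lambda(\lambda)=\sup_\nu\{\lambda\cdot\nu(f)-J(\nu)\}$ for all $\lambda$. The convex function $j(z)=\inf\{J(\nu):\nu(f)=z\}$ has conjugate $\Lambda$, so $\Lambda^*$ is its lsc envelope. For continuous $\varphi$ this gives
$$\sup(\varphi-\Lambda^*)=\sup_\nu\{\varphi(\nu(f))-J(\nu)\}.\tag{12}$$

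Second, the stationary process of any $\gamma\in\mathcal S$ shows that $\sup_xW_n(x,g)\ge n(\gamma^1(g)-\gamma(c))$. So whenever $\operatorname{osc}W_n(\cdot,g)=o(n)$,
$$\Lambda[g]\ge\sup_\nu\{\nu(g)-I(\nu)\}.\tag{13}$$

**Proof of Corollary 4.** Statement 1 implies statement 2 by taking $F$ linear.

Assume statement 2. The functional $\Lambda[\cdot]$ on $C(E)$ is convex and monotone, and it commutes with adding constants. By the Fenchel–Moreau and Riesz theorems, $\Lambda[g]=\sup_{\nu\in\mathcal P}\{\nu(g)-J(\nu)\}$, where $J$ is its convex conjugate. If $c$ is lsc, the same identity holds with $J=I$, by (13) and Theorem 1(b).

Theorem 3 and (12) now give statement 1 for $F=\varphi(\nu(f))$ with $f$ continuous and $\varphi$ Lipschitz. These functions are dense in $C(\mathcal P)$ by the Stone–Weierstrass theorem. Both sides of the limit are 1-Lipschitz in $F$ for the supremum norm, so statement 1 follows. ∎

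**Proof of Theorem 5.** For (a), use the stated penalty. For (b), use $\beta(m,\mu)=0$ if $m\in\mathcal U(\mu)$ and $\beta=\infty$ otherwise. Both penalties are nonnegative and convex in $m$. Both are jointly lsc, since $\mathcal P$ is compact. Hence $I=I_0$.

In case (b), $\rho_n(h)=\sup_{P\in\mathcal M_n}P(h)$ by definition. In case (a), [10, Lemma 3.1] states that the total penalty of a law $P'$ on $E^n$ equals $\inf_{P\in\mathcal M_n}R(P',P)$. Its proof uses only the chain rule and measurable selection, so it applies to any Borel $\pi$. The Donsker–Varadhan formula then gives $\rho_n(h)=\sup_{P\in\mathcal M_n}\log P(e^h)$.

In both cases $b=0$, so (1) is an equality. Since $s\ge0=s(\pi_0)$,
$$\inf_xV_n(x,F)\le V_n(s,F)\le\sup_xV_n(x,F).$$
It therefore suffices to treat point starts, uniformly in $x$.

*Bounded oscillation.* Let $p=\min(1,r/\operatorname{diam}E)$. For all $x,y$, the measure $(1-p)\pi(x)+p\delta_y$ lies in $\mathcal U(\pi(x))$, so it has zero cost. Thus any $y$ can be reached from any $x$ at zero cost, in a time $T$ with $\mathbb ET\le1/p$.

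Let $g$ be bounded and Borel. Adding a constant, assume $\inf g=0$. Since $c\ge0$, we have $W_{j+1}(y,g)\le W_j(y,g)+\operatorname{osc}g$. Therefore
$$W_t(x,g)\ge\mathbb EW_{(t-T)_+}(y,g)\ge W_t(y,g)-\operatorname{osc}(g)/p.$$
So Theorem 3 applies, with $\omega_B\le4a/p$ for all $B$.

*Identifying the limit.* From $x$, run a process for $n$ steps that is within $1$ of optimal for $W_n(x,g)$. Then steer back to $x$ at zero cost. Let $T$ be the first time $t\ge n$ with $X_t=x$, so that $n\le\mathbb ET\le n+1/p$. Put
$$\gamma=\frac1{\mathbb ET}\,\mathbb E\sum_{t<T}\delta_{(X_t,M_t)}.$$
For bounded Borel $h$, optional stopping and $X_T=X_0$ give
$$\mathbb E\sum_{t<T}M_t(h)=\mathbb E\sum_{t<T}h(X_{t+1})=\mathbb E\sum_{t<T}h(X_t).$$
So $\gamma\in\mathcal S$. Moreover
$$\gamma^1(g)-\gamma(c)\ge\frac{W_n(x,g)-1-\|g\|_\infty/p}{\mathbb ET}\longrightarrow\Lambda[g].$$
Hence equality holds in (13). Theorem 3 and (12) give the limits and rates in (c). The density argument of Corollary 4 gives the limits in (a) and (b).

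*The large deviation principle.* Let $\bar I$ be the lsc envelope of $I_0$. For continuous $F$ we have $\sup(F-I_0)=\sup(F-\bar I)$. Put $\ell_n(A)=\frac1n\log\sup_{P\in\mathcal M_n}P(L_n\in A)$.

For closed nonempty $A\subset\mathcal P$, the bound $1_A\le e^{-nK\operatorname{dist}(\cdot,A)}$ gives
$$\limsup_n\ell_n(A)\le-\inf\{K\operatorname{dist}(\cdot,A)+\bar I\}.$$
By compactness, the right side tends to $-\inf_A\bar I$ as $K\to\infty$.

If an open set $G$ contains the δ-ball about $\nu$, then $e^{-nK\operatorname{dist}(\cdot,\nu)}\le1_G+e^{-nK\delta}$. This gives
$$\max\{\liminf_n\ell_n(G),-K\delta\}\ge-\bar I(\nu).$$
Letting $K\to\infty$ gives the lower bound.

If $\pi$ is Feller, then $c$ is lsc. Every nonempty Borel set is accessible, so Theorem 1(c) shows that $I_0=I$ is lsc.

*Sharpness.* Take $E=\{0,1\}$ with the discrete metric. Let $\pi(x)$ and $\pi_0$ be uniform, and let $r=\frac14$. Under every $P\in\mathcal M_n$, the number of ones is stochastically dominated by $\mathrm{Bin}(n,\frac34)$, and this law is attained. Consider the increasing functions
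$$F_+(\nu)=(\nu\{1\}-\tfrac34)_+,\qquad F_-(\nu)=-(\tfrac34-\nu\{1\})_+.$$
For both, the limit in (b) is zero. By the central limit theorem, the values at time $n$ are $\pm(c_0+o(1))\,n^{-1/2}$ with $c_0>0$. ∎
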